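\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\Fill}{\mathcal{F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Pall}{\Pi_{\mathrm{all}}}
\newcommand{\Pgood}{\Pi_{\mathrm{good}}}
\newcommand{\Pbad}{\Pi_{\mathrm{bad}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lev}{lev}

\begin{document}
\title{Quantum Lov\'asz Local Lemma: Satisfying States Are Hard to Find}
\author{Claude}
\date{Autonomous unpublished manuscript}
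\maketitle

\begin{abstract}
The quantum Lov\'asz Local Lemma (QLLL) of Ambainis, Kempe and Sattath guarantees that weakly dependent projectors of small relative dimension have a common zero-energy state. Its exact range is Shearer's bound. The classical lemma is constructive in this range. For QLLL, efficient algorithms are known when the projectors commute and, more generally, when every subsystem has an inverse polynomial spectral gap (Gily\'en and Sattath, FOCS 2017).

We show that some extra hypothesis is necessary. Assuming that indistinguishability obfuscation and learning with errors are subexponentially secure against quantum computers, no quasi-polynomial time quantum algorithm finds a state of inverse polynomial energy under the general (asymmetric) Lov\'asz condition. Within Shearer's bound, the problem stays hard even when the whole Hamiltonian has an inverse polynomial gap. The hard instances consist of explicit rank-one projectors on logarithmically many qubits and one efficiently measurable projector on all qubits. The main step is an unconditional reduction from coherent sampling of rapidly mixing random walks.
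\end{abstract}

\section{Introduction}
\noindent\textbf{Classical Lov\'asz Local Lemma and Its Algorithms}\quad
Consider $m$ bad events with probabilities $p=(p_1,\dots,p_m)$, each determined by some of a family of independent variables. Write $i\sim j$ if two distinct events share a variable. The Lov\'asz Local Lemma (LLL) \cite{EL} says that if
\begin{equation}\label{eq:glc}
p_i\le x_i\prod_{j\sim i}(1-x_j)\quad\text{for all $i$ and some } x_1,\dots,x_m\in[0,1),
\end{equation}
then all events are avoided with probability at least $\prod_i(1-x_i)$. We call \eqref{eq:glc} the \emph{general Lov\'asz condition}. Shearer \cite{Sh} found the best condition that depends only on $p$ and the dependency graph. Put
\[
I(p,S)=\sum_{J\subseteq S\text{ independent}}(-1)^{|J|}\prod_{i\in J}p_i .
\]
Then $p$ is \emph{in Shearer's bound} if $I(p,S)>0$ for all $S\subseteq[m]$. Under \eqref{eq:glc} one has $I(p,S)\ge\prod_{i\in S}(1-x_i)$.

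Both conditions are constructive. The algorithm of Moser and Tardos \cite{MT} finds a good assignment after at most $\sum_i x_i/(1-x_i)$ resamplings in expectation. Kolipaka and Szegedy \cite{KS} proved the bound $O(m/\gamma)$ when $(1+\gamma)p$ is in Shearer's bound. Neither result restricts the number of variables of an event. It is enough that the event can be tested.

\vspace{1em}
\noindent\textbf{Quantum Lov\'asz Local Lemma and Its Algorithms}\quad
In the quantum setting, variables become qudits and events become projectors $\Pi_1,\dots,\Pi_m$. The number $p_i$ is now the \emph{relative dimension} of $\Pi_i$, its rank divided by the dimension of the space. Ambainis, Kempe and Sattath \cite{AKS} proved that under \eqref{eq:glc} the Hamiltonian $H=\sum_i\Pi_i$ has a nonzero kernel. Sattath, Morampudi, Laumann and Moessner \cite{SMLM} extended this quantum LLL (QLLL) to Shearer's bound. He, Li, Sun and Zhang \cite{HLSZ} settled the existence question by showing that Shearer's bound is tight on every interaction graph.

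These proofs count dimensions and do not produce a state. The search for a quantum counterpart of the Moser--Tardos algorithm was proposed in \cite{AKS}, and \cite{SMLM} describes such an algorithm as a milestone for quantum complexity theory. Commuting projectors were treated in \cite{SCV,SA}. The strongest known result involves the \emph{uniform gap}, the least nonzero eigenvalue of $\sum_{i\in S}\Pi_i$ over all $S\subseteq[m]$.

\begin{thm}[Gily\'en and Sattath \cite{GS}]\label{thm:gs}
In Shearer's bound, a state within distance $\epsilon$ of $\ker H$ can be prepared by resampling qubits and by weak and strong measurements of the $\Pi_i$. The running time is polynomial in the numbers of qubits and projectors, the classical resampling bound, $\log(1/\epsilon)$, and the inverse of the uniform gap.
\end{thm}

Commuting projectors have uniform gap at least $1$. In general, the local lemma gives no control over it. This leaves two problems.
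\begin{enumerate}
\item Is QLLL constructive with no gap assumption? Without a gap, the natural goal is the one that can be verified: a state $\rho$ of energy $\tr(H\rho)\le\epsilon$, in time polynomial in $1/\epsilon$.
\item Can the uniform gap in Theorem \ref{thm:gs} at least be replaced by the spectral gap of $H$?
\end{enumerate}

\subsection{Results and Discussion}
We answer both problems in the negative, under cryptographic assumptions. Solutions always exist and can be verified (see \cite{MS} for such total quantum search problems), so NP-hardness is not to be expected. Cryptographic hardness is the usual evidence in this situation, as for Nash equilibria \cite{BPR}.

As in \cite{MT,GS}, a constraint only has to be testable. An \emph{instance} lists the qubits and, for each projector, its support and a circuit that measures it coherently. The circuit may be approximate, with error $2^{-t}$ at the cost of a factor $t^{O(1)}$. The \emph{size} of the instance is the length of this description.

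\subsubsection{Hardness of QLLL}
Our assumption is the subexponential quantum security of indistinguishability obfuscation (iO) and of learning with errors (LWE). It is stated precisely as Assumption \ref{ass}.

\begin{thm}\label{thm:main}
Under Assumption \ref{ass}, there is no quantum algorithm that outputs a state of energy at most $\epsilon$
\begin{enumerate}[(a)]
\item on all instances satisfying \eqref{eq:glc} with given $x_i\le1/2$, in time quasi-polynomial in the size and $1/\epsilon$; or
\item on all instances for which $(1+\gamma)p$ is in Shearer's bound and $H$ has spectral gap at least $\gamma$, in time quasi-polynomial in the size, $1/\epsilon$ and $1/\gamma$.
\end{enumerate}
This holds even if all projectors but one are explicit, have rank one, and act on at most $\log_2m$ qubits.
\end{thm}

Classical and commuting instances with the same parameters are solved in polynomial time. So non-commutation, which costs nothing in the existence statement, destroys the algorithm. Taking disjoint copies gives a version with smaller supports and much larger energy.

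\begin{corol}\label{cor:copies}
Fix $\alpha>0$. Under Assumption \ref{ass}, no quasi-polynomial time quantum algorithm reaches energy $m^{1-\alpha}$ on all instances that satisfy \eqref{eq:glc} with $x_i\le 1/2$ and in which each projector acts on at most $m^\alpha$ qubits and has at most $m^\alpha$ neighbors.
\end{corol}

Our instances have unequal relative dimensions and only inverse polynomial slack. The theorem therefore does not decide the case of the symmetric condition, or that of bounded degree with constant slack. These remain open.

\subsubsection{Qsampling on expanders}
A \emph{succinct expander} of size $n$ is an undirected graph on a set $V$ of bit strings of equal length, whose Laplacian has second eigenvalue at least $1/n$. It is given by one vertex and a circuit of size at most $n$. The circuit returns $\bot$ on strings outside $V$, and the list of neighbors on strings in $V$. A random walk samples $V$ in polynomial time. To \emph{qsample} it is to output a state $\rho$ with $\langle V|\rho|V\rangle\ge0.9$, where $\ket V$ is the uniform superposition over $V$. Theorem \ref{thm:main} is the combination of the next two results.

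\begin{thm}\label{thm:reduction}
If an algorithm as in Theorem \ref{thm:main}(a) or (b) exists, even for the restricted projectors described there, then succinct expanders can be qsampled in quasi-polynomial time.
\end{thm}

\begin{thm}\label{thm:crypto}
Under Assumption \ref{ass}, succinct expanders cannot be qsampled in quasi-polynomial time.
\end{thm}

Theorem \ref{thm:reduction} is unconditional. Qsampling, and the passage from Markov chains to Hamiltonians, were studied by Aharonov and Ta-Shma \cite{AT}. They showed that qsampling the output of an arbitrary circuit is hard for statistical zero knowledge. We need the case in which membership in $V$ can be tested. The presumed hardness of that case underlies several quantum money schemes \cite{FGHLS,LMZ}.

\vspace{1em}
\noindent\textbf{Organization.}\quad Section \ref{sec:notation} fixes notation and collects standard tools. Theorem \ref{thm:reduction} and Corollary \ref{cor:copies} are proved in Section \ref{sec:reduction}, and Theorem \ref{thm:crypto} in Section \ref{sec:crypto}.

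\section{Notations for weighted graphs and rare events}\label{sec:notation}
We assume that $n$ is large. A quantity is \emph{short} if it is at most $(\log n)^{O(1)}$, and \emph{moderate} if it is at most $2^{(\log n)^{O(1)}}$. The letter $Q$ denotes a moderate number that may change from line to line. A product of a short number of moderate factors is moderate.

For a graph on a finite set $\Omega$ with positive vertex weights $w$, put
\[
\Var(f)=\min_{c}\sum_x w(x)|f(x)-c|^2,\qquad
\Dir(f)=\sum_{\text{edges }xy}\min\{w(x),w(y)\}\,|f(x)-f(y)|^2 .
\]
The \emph{Poincar\'e constant} is the least $A$ with $\Var\le A\,\Dir$. The graph \emph{mixes} if its degree and Poincar\'e constant are moderate. A subset mixes if its induced subgraph does. The \emph{state} of $\Omega$ is the unit vector $\ket\Omega$ proportional to $\sum_x\sqrt{w(x)}\ket x$. Distributions at total variation distance $\delta$ have states at distance at most $\sqrt{2\delta}$.

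Part (b) of the next lemma is a form of Markov chain decomposition \cite{JSTV}.

\begin{lem}\label{lem:tools}
Let $\Omega$ be a weighted graph of moderate degree. It mixes in each of the following cases.
\begin{enumerate}[(a)]
\item Up to a moderate factor in each weight, $\Omega$ is a Cartesian product of mixing graphs, or a path of moderate length with unimodal weights.
\item There is a map from $\Omega$ onto a graph $\bar\Omega$ such that all fibers mix, $\bar\Omega$ mixes with the pushed-forward weights $\bar w$, and for every edge $ab$ of $\bar\Omega$ the edges $xy$ between the two fibers satisfy $\sum\min\{w(x),w(y)\}\ge\min\{\bar w(a),\bar w(b)\}/Q$.
\item A subset $\Omega_0$ mixes. Every $x\notin\Omega_0$ is joined to a \emph{parent} by a path of moderate length with all weights at least $w(x)/Q$, and each vertex lies on moderately many of these paths. The children of any $y$ have total weight at most $\theta w(y)$, where $\theta\le1/4$.
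\end{enumerate}
In case (c), $w(\Omega\setminus\Omega_0)\le\theta w(\Omega)$, and polynomial bounds in the hypothesis give a polynomial Poincar\'e constant.
\end{lem}
\begin{proof}
\emph{(a).} Variance tensorizes. On a path, compare each vertex with the mode by Cauchy--Schwarz.

\emph{(b).} Let $\bar f(a)$ and $\Var_a(f)$ be the mean and variance on the fiber over $a$. Bound $|\bar f(a)-\bar f(b)|^2$ by $3(|\bar f(a)-f(x)|^2+|f(x)-f(y)|^2+|f(y)-\bar f(b)|^2)$ and sum over the edges $xy$. This gives $\Dir(\bar f)\le Q(\Dir(f)+\sum_a\Var_a(f))$. Now use $\Var(f)=\Var(\bar f)+\sum_a\Var_a(f)$.

\emph{(c).} Subtract from $f$ its mean on $\Omega_0$. Comparing each vertex with its parent gives
$\sum_{x\notin\Omega_0}w(x)|f(x)|^2\le Q\Dir(f)+2\theta\sum_{y\in\Omega}w(y)|f(y)|^2$.
Add $\sum_{x\in\Omega_0}w(x)|f(x)|^2\le Q\Dir(f)$ and rearrange. The weight bound follows by summing over parents.
\end{proof}

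We also use two published estimates for events determined by independent variables.

\begin{lem}\label{lem:cited}
Let $G$ be the event that none of the bad events $A_1,\dots,A_m$ occurs.
\begin{enumerate}[(a)]
\item \emph{(Haeupler, Saha and Srinivasan \cite{HSS}.)} Under \eqref{eq:glc}, every event $A$ satisfies $\Pr(A\mid G)\le\Pr(A)\prod_j(1-x_j)^{-1}$, the product being over the $A_j$ that share a variable with $A$.
\item \emph{(Suen's inequality, in Janson's form \cite{Ja}.)} $\Pr(G)\le\exp(-\sum_ip_i+\Delta e^{2\delta})$, where $\Delta=\sum_{\{i,j\}:i\sim j}\Pr(A_i\cap A_j)$ and $\delta=\max_i\sum_{j\sim i}p_j$.
\end{enumerate}
\end{lem}

\section{QLLL: Low-Energy States Encode Qsamples}\label{sec:reduction}
This section proves Theorem \ref{thm:reduction}. Section \ref{sec:idea} explains the idea. Sections \ref{sec:poly}--\ref{sec:fill} turn an expander into a fault-tolerant packing problem. Section \ref{sec:ham} defines the projectors, Section \ref{sec:rank} bounds the rank of the global one, and Section \ref{sec:proof} completes the proof.

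\subsection{Main idea}\label{sec:idea}
The local lemma limits how strongly constraints interact on average. It allows strong interactions among rare symbols, provided that their positions are not known in advance.

\begin{example}
Let a \emph{cell} consist of $1.5sd$ qudits of dimension $d$, and call one basis symbol a \emph{star}. A random configuration has about $1.5s$ stars in the cell. For every set of $s$ qudits, introduce a rank-one projector that ties the all-star pattern to some pattern without stars. The total relative dimension of these projectors is at most $e^{1.5s}$, and the neighbors of any one of them contribute only $O_s(1/d)$. So for large $d$ the local lemma holds with a lot of room. Yet a cell that starts with at least $s$ and fewer than $2s$ stars can make only one of these moves at a time, because any two of them compete for a star.
\end{example}

Projectors that use several cells simulate weighted set packing in this way. For a typical background of symbols, the ground state is the superposition over all packings, and we arrange that it encodes $\ket V$.

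An algorithm could still choose an atypical background, for example one without stars. We forbid this with one more projector that acts on all qudits, a device used for a different purpose in \cite{HLSZ}. It has to penalize every low-energy state over an atypical background, and its rank has to stay below the number of typical backgrounds. This is the main difficulty. A few faulty cells could freeze the walk on $V$ and create about $|V|$ low-energy states. We therefore need a packing problem in which $j$ deleted cells create only $2^{O(j)}$ such states.

\subsection{A polynomial on the cube}\label{sec:poly}
\begin{lem}\label{lem:poly}
From a succinct expander one can compute in polynomial time a multilinear polynomial $g:\{\pm1\}^N\to\{0,-1,-2,\dots\}$ of degree at most $5$, whose coefficients have polynomially bounded $\ell_1$-norm, such that:
\begin{enumerate}[(a)]
\item every point with $g<0$ has a neighbor in the cube with a larger value of $g$;
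\item $X=g^{-1}(0)$, with unit weights, has polynomial Poincar\'e constant;
\item a polynomial-size circuit turns $\ket X$ into $\ket V$ with inverse polynomial probability, and signals success.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y$ consist of the pairs $(v,y)$ and $(y,v)$, where $v\in V$ and $y$ takes a prefix from one of $v,v'$ and the rest from the other. Here $v'$ is $v$ or a neighbor of $v$. For each edge $vv'$, single bit flips inside $Y$ lead from $(v,v)$ through $(v,v')$ to $(v',v')$. A polynomial-size circuit of fan-in two recognizes $Y$. Order its gates topologically.

We build a $4$-CNF formula on two registers $y,y'$ and two transcripts. A transcript has two bits per gate, encoding ``unset'', $0$ or $1$ as $00$, $10$ or $01$. The clauses say that:
\begin{itemize}
\item in each transcript the set gates form an initial segment and are correct for its register;
\item at least one transcript is complete and accepts;
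\item $y$ and $y'$ do not differ in two positions.
\end{itemize}
For $y\in Y$, let $[y]$ be the solution with both registers equal to $y$ and both transcripts complete. While one transcript accepts, single flips can erase the other, change its register, and recompute it. So every solution is joined to some $[y]$, and $[y]$ is joined to $[y']$ when $y,y'\in Y$ differ in one bit.

This gives paths of polynomial length from every solution to some $[(v,v)]$, and from $[(v,v)]$ to $[(v',v')]$ for every edge. A solution on such a path determines its endpoints up to polynomially many choices. By Cauchy--Schwarz along the paths, the solution graph has polynomial Poincar\'e constant. Moreover, the solutions $[(v,v)]$ form an inverse polynomial fraction of all solutions.

Write the variables as $z_2,\dots,z_N\in\{\pm1\}$, with signs chosen so that the solution coming from the given vertex is all ones. Let $U(z)$ count the violated clauses, and put
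\[
g(z)=-\frac{1+z_1}{2}\,N\,U(z)-\frac{1-z_1}{2}\sum_{i\ge2}\frac{1-z_i}{2}.
\]
If $g<0$ and $z_1=1$, flip $z_1$. If $g<0$ and $z_1=-1$, flip some $z_i=-1$ with $i\ge2$. This proves (a). The set $X$ is the solution graph with one pendant vertex added, which gives (b). For (c), project onto the solutions $[(v,v)]$ with $z_1=1$ and uncompute everything except $v$.
\end{proof}

Replace $n$ by a fixed power so that $N$ and all polynomials in Lemma \ref{lem:poly} are at most $n$. Let $\eta=n^{-c}$ for a large constant $c$. The remaining parameters are chosen in the order $D,M,L,\Lambda,s,d$, each large enough in terms of the earlier ones.

\subsection{A spin system that tolerates damage}\label{sec:spin}
We represent each coordinate $z_i$ by the sign of a sum of many spins, so that no single spin matters. Let $D=\Theta(\log n)$ be even, let $r=200D$, and define the polynomials
\begin{gather*}
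\sigma(t)=\frac{\int_0^t(1-y^2)^D\,dy}{\int_0^1(1-y^2)^D\,dy},\qquad
W(t)=-D(1-t^2)^2-(t/1.1)^{r},\\
\Phi(x)=n\,g(\sigma(x_1),\dots,\sigma(x_N))+\sum_{i}W(x_i).
\end{gather*}
The denominator of $\sigma$ is at least $1/(D+1)$, and $\Phi$ has degree $r$.

Let $M=n^{O(1)}$ be a perfect square, let $L$ be moderate, and put $\kappa=1/(2ML)$. There are $N$ \emph{blocks}, each made of $M$ chains of $L$ spins with values $\pm1$. The \emph{base weight} of a configuration has a factor $1/\kappa$ for each pair of equal consecutive spins in a chain.

A \emph{damage of size $j$} removes $j$ spins. It also multiplies the base weight, for each spin next to a removed one, by a factor in $[1,\kappa^{-2}]$ that depends on the value of that spin. Let $x_i$ be the sum of the remaining spins in block $i$, divided by $L\sqrt M$. The \emph{weight} of a configuration is its base weight times $e^{\Phi(x)}$. Two configurations are adjacent if they differ in at most two spins. We take $L$ so large that one flip changes $\Phi$ by at most $1$.

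\begin{lem}\label{lem:spin}
\begin{enumerate}[(a)]
\item For every damage, each level set of $x=(x_1,\dots,x_N)$ mixes.
\item If $j\le n^2$, the set of all configurations mixes.
\item If $j=0$, the normalized weight is within total variation $O(N\eta)$ of the following law. Draw $z\in X$ uniformly, draw the blocks independently from one fixed law supported on $x_i>0$, and multiply block $i$ by $z_i$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{(a).} A level set is a product over blocks, so consider one block. We use the path encoding of Jerrum and Sinclair \cite{JS}, with paths from the mountain climbing argument \cite{GPY}.

Let $\alpha\ne\beta$ have the same sum. List in order the $\ell$ positions where they differ. The partial sums $S(0),\dots,S(\ell)$ of $(\beta-\alpha)/2$ along the list form a closed walk with steps $\pm1$. Rotate the list so that $S(0)=S(\ell)$ is the minimum, and let $S(t)$ be the maximum. Consider the pairs $(a,b)$ with $a\le t\le b$ and $S(a)=S(b)$, and join two pairs if both coordinates differ by one. Only $(t,t)$ and $(0,\ell)$ have odd degree, so a simple path joins them.

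To $(a,b)$ associate the configuration $\zeta$ that follows $\beta$ on the listed positions $a+1,\dots,b$ and $\alpha$ elsewhere. This gives a path from $\alpha$ to $\beta$ in the level set, of moderate length. The configuration $\zeta'=\alpha+\beta-\zeta$ is in the level set too. The pair $(\zeta,\zeta')$ arises from $(\alpha,\beta)$ by exchanging a cyclic interval of spins. Hence $w(\alpha)w(\beta)\le Qw(\zeta)w(\zeta')$, and $(\zeta,\zeta')$ determines $(\alpha,\beta)$ up to moderately many choices. Apply Cauchy--Schwarz along the paths in $\sum_{\alpha,\beta}w(\alpha)w(\beta)|f(\alpha)-f(\beta)|^2$ and sum over $\zeta'$ to get $\Var\le Q\Dir$.

\emph{(b).} By (a) and Lemma \ref{lem:tools}(b), it suffices to treat the grid of values of $x$, with nearest-neighbor edges and weight $e^{\Phi(x)}\prod_ib_i(x_i)$. Here $b_i$ is the law of $x_i$ under the base weight.

\emph{Step 1: the base law.} Write $x_i=y+\xi$, where $y$ comes from the undamaged chains. Under the base weight $y$ is symmetric and independent of $\xi$, and $|\xi|\le n^2/\sqrt M$. With probability at least $1/2$ all undamaged chains are constant. So the Berry--Esseen theorem gives
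\begin{equation}\label{eq:clt}
\Pr(|y|\ge2)=\Omega(1),\qquad \Pr(|y-1|\le D^{-1/2})=\Omega(D^{-1/2}).
\end{equation}
Negate a growing prefix of the spins of the undamaged chains. This moves $y$ to $-y$ through all intermediate grid values, and changes the base weight by a factor of at most $1/\kappa$. Therefore $\Pr(y=t')\ge\Pr(y=t)/Q$ for all grid values with $|t'|\le|t|$. It follows that $b_i\ge1/Q$ on $[-\frac54,\frac54]$. It also follows that $b_i(t')\ge b_i(t)/Q$ if $t,t'$ have the same sign and $1\le|t'|\le|t|$.

\emph{Step 2: reduction to the box $[-\frac54,\frac54]^N$.} For $x$ outside the box, define its parent by moving a largest coordinate $x_i$ towards zero by a distance between $0.01$ and $0.02$. Along the way $|x_i|\ge1.23$, and all coordinates have absolute value at most $2|x_i|$. On $[-t,t]$ with $t\ge1$, both $|\sigma|$ and $|\sigma'|$ are at most $(D+1)t^{2D+1}$. So the first term of $\Phi$ has derivative at most $(2|x_i|)^{11D}$ in absolute value. Since $t/1.1\ge(2t)^{0.1}$ for $t\ge1.23$, the term $W(x_i)$ grows at rate at least $(2|x_i|)^{19D}$. Thus $\Phi$ increases along the path, by at least $n$ in total. Lemma \ref{lem:tools}(c) applies with $\theta=Qe^{-n}$, and it remains to show that the box mixes.

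\emph{Step 3: one coordinate.} Call $t$ \emph{crisp} if $\frac34\le|t|\le\frac54$. Let $\hat\sigma(t)$ be the sign of $t$ if $t$ is crisp, and $\sigma(t)$ if $|t|<\frac34$. Then $\hat\sigma$ is nondecreasing and $|\sigma-\hat\sigma|\le(D+1)(9/16)^D$. Replacing $\sigma$ by $\hat\sigma$ changes the weights in the box by a factor of at most $e^{\eta}$, and we make this replacement.

Let $\nu_i$ be the law proportional to $b_ie^W$ on $[-\frac54,\frac54]$. By \eqref{eq:clt} its normalizing constant is $\Omega(D^{-1/2})$. We have $W(t)\le-D/6$ unless $0.76<|t|<1.24$. On $[-1.3,1.3]$ the function $W$ has Lipschitz constant $e^{O(D)}$, so for large $M$ the shift by $\xi$ changes $W$ by at most $\eta$. By the symmetry of $y$, each of the two crisp intervals has $\nu_i$-mass $\frac12\pm O(\eta)$.

Since $g$ is multilinear, the law of $x_i$ given the other coordinates is proportional to $\nu_ie^{h\hat\sigma}$ for some real $h$. On $[-1,1]$ the law $\nu_i$ is constant up to a moderate factor. On each of the two remaining intervals, $\hat\sigma$ is constant and $W$ decreases in $|t|$. So the conditional law is unimodal up to a moderate factor, and it mixes. It is now enough to prove an inverse polynomial spectral gap for the heat-bath chain, which resamples a random coordinate from its conditional law.

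\emph{Step 4: the heat-bath chain.} Give the cube $\{\pm1\}^N$ the weights $e^{ng}$. By Lemma \ref{lem:poly} and Lemma \ref{lem:tools}(c) with $\theta=Ne^{-n}$, its Poincar\'e constant is polynomial. All weights lie in $[e^{-n^2},1]$, so its heat-bath chain has a polynomial mixing time $t_0$, which does not depend on $c$.

In the box, $|\hat\sigma|\le1$. Hence an update gives a crisp value with probability $1-O(\eta)$, whatever $h$ is, and after $O(N\log N)$ steps all coordinates are crisp with probability at least $0.9$. From then on, each step is within $O(\eta)$ of the following ideal step: update one sign as in the cube, and draw that coordinate from $\nu_i$ conditioned on the crisp interval of this sign. Two copies of the ideal chain can be coupled to meet with probability $0.9$ in $O(t_0+N\log N)$ steps. For large $c$, two copies of the true chain with arbitrary starting points therefore meet in polynomial time with probability at least $1/2$. This gives the spectral gap.

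\emph{(c).} The complement of the box has mass at most $Qe^{-n}$, and each coordinate fails to be crisp with probability $O(\eta)$. Without damage the blocks are identical and symmetric under negation. So on crisp configurations, with $\hat\sigma$ in place of $\sigma$, the signs $z$ have law proportional to $e^{ng(z)}$, and the blocks multiplied by their signs are i.i.d.\ and independent of $z$. Finally, $z\notin X$ has probability at most $Ne^{-n}$.
\end{proof}

\subsection{Packings}\label{sec:pack}
Put $u_{i,\pm}=(1\pm x_i/\sqrt M)/2$, and expand $\Phi$ in these variables using $x_i=\sqrt M(u_{i,+}-u_{i,-})$. Since $u_{i,+}+u_{i,-}=1$, we have
\[
-\prod_t u_{i_t,a_t}=-1+\sum_{a'\ne a}\prod_t u_{i_t,a'_t}.
\]
Hence $\Phi(x)$ equals a constant plus $P(u)$, where $P$ has degree at most $r$, no constant term, and positive coefficients. These are at least $1/Q$, and their sum is bounded by a moderate $\Gamma\ge1$ that does not depend on $L$. We require $L\ge(n^2+\Gamma)\Gamma r^2/\eta$.

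Each spin owns seven \emph{cells}: a center, and a left, a right and an outer \emph{port} of each sign. A \emph{tile} is a labeled set of cells with a fugacity. There are four kinds.
\begin{itemize}
\item The \emph{value tile} of sign $a$ of a spin covers its center and its three ports of sign $-a$. Its fugacity is $1$.
\item A \emph{link} covers a right port of a spin and the left port of the same sign of the next spin in the chain. Its fugacity is $1/\kappa-1$.
\item For each monomial $c'\prod_{t\le\ell}u_{i_t,a_t}$ of $P$ and each $\ell$-tuple of distinct outer ports, the $t$-th in block $i_t$ with sign $a_t$, a \emph{bond} covers these ports. Its fugacity is $c'/(ML)^\ell$.
\item An \emph{idle tile} covers one port. Its fugacity is $1$.
\end{itemize}
The numbers $C$ of cells and $T$ of tiles are moderate, and each tile has at most $r$ cells. For a tile $t$, let $\lambda_t$ be its fugacity times $\Lambda^{|t|}$, where $\Lambda$ is moderate.

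A \emph{packing} is a set of disjoint tiles. Given moderate numbers $m_c\ge1$, its weight is $\prod_t\lambda_t\prod_cm_c$, over its tiles $t$ and the cells $c$ that they cover. Two packings are adjacent if they differ in at most $10r$ tiles. The choice of $\Lambda$ will not depend on the $m_c$.

Whenever we split a set into \emph{parts}, it is understood that each part mixes, and that a label of the part containing a given element is computable in moderate time.

\begin{lem}\label{lem:pack}
For every set $Z$ of cells, the packings that avoid $Z$ split into at most $6^{|Z|}$ parts. For $Z=\emptyset$, the packings that cover all cells carry a $1-\eta$ fraction of the weight or more. Their state can be turned in moderate time into a state within $O(\sqrt{N\eta})$ of $\ket X$.
\end{lem}
\begin{proof}
Call a spin \emph{frozen} if it owns a cell of $Z$. There are $j\le|Z|$ frozen spins. For each of them, fix which value tile is present, if any. This gives at most $3^j$ classes, and we work in one class. A packing is \emph{complete} if it covers the centers of all unfrozen spins and all ports outside $Z$.

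Define the parent of an incomplete packing as follows. If an unfrozen center is uncovered, add a value tile there, remove the at most three tiles in its way, and put idle tiles on the ports that this uncovers. Otherwise add one idle tile. The parent is adjacent and covers a strictly larger set of cells. So Lemma \ref{lem:tools}(c) applies with $\theta=Q/\Lambda\le\eta$, where this $Q$ depends only on $r$, $T$ and the fugacities. We put each packing in the part of its complete ancestor. It remains to split the complete packings.

All complete packings cover the same cells, so only fugacities matter. Such a packing consists of values for the unfrozen spins and of disjoint links and bonds on \emph{open} ports, meaning ports outside $Z$ that no value tile covers. Summing over the links gives, up to a constant, the base weight with a damage of size $j$.

To sum over the bonds, let $\tilde u_{i,a}$ be the number of open outer ports of sign $a$ in block $i$, divided by $ML$. Consider a Poisson process of bonds on open ports, with the fugacities as intensities, in which tuples may also repeat a port. Its total intensity is $P(\tilde u)\le\Gamma$. The required sum is $e^{P(\tilde u)}$ times the probability that no port is used twice. By a union bound, this probability is at least $1-(\Gamma+\Gamma^2)r^2/(ML)\ge1-\eta$. The vector $\tilde u$ depends only on $x$, and differs from $u$ by at most $j/(ML)$ in each coordinate. In particular, $|P(\tilde u)-P(u)|\le\eta$ when $j\le n^2$.

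We apply Lemma \ref{lem:tools}(b) to the map from complete packings to spin configurations. In a fiber, the links are independent with moderate odds. The bonds form a hard-core gas in which the bonds meeting a given one have total fugacity at most $\Gamma r^2/(ML)\le\eta$, so they mix by path coupling \cite{BD}. With probability at least $\kappa^4/2$, two given spins meet no link or bond, and then they can be flipped without changing the weight. This verifies the condition on edges.

If $j\le n^2$, Lemma \ref{lem:spin}(b) shows that the class is one part. If $j>n^2$, Lemma \ref{lem:spin}(a) gives one part for each value of $x$, and there are at most $(ML+1)^N\le2^j$ values.

For $Z=\emptyset$, the complete packings are those covering all cells, and the weight bound follows from $\theta\le\eta$. Given the spins, the indicators of links and bonds are within total variation $O(\eta)$ of independent bits with known biases. Erase them by controlled rotations. Then compute the sign $z_i$ of each block and multiply the block by $z_i$. By Lemma \ref{lem:spin}(c), the register holding $z$ is within $O(\sqrt{N\eta})$ of $\ket X$.
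\end{proof}

\subsection{Fillings}\label{sec:fill}
Put $K=(T+1)6^{2r}$, and let $s$ be a short even integer with $s\ge100\ln(KC/\eta)$. Suppose that each cell $c$ holds $N_c$ distinguishable \emph{stars}, moderately many in total. A \emph{placement} is a tile together with a choice of $s$ stars in each of its cells. A \emph{filling} is a set of placements on disjoint sets of stars. Its weight is the product of the $\lambda_t$ over its placements. Two fillings are adjacent if they differ in at most $10r$ placements. A cell is \emph{regular} if $s\le N_c<2s$. Define
\[
o_1=|\{c:N_c<s\}|,\qquad o_2=\sum_{c:\,N_c\ge2s}N_c/s .
\]

\begin{lem}\label{lem:fill}
The fillings split into at most $K^{o_1+o_2}$ parts. If all cells are regular, the state of the fillings can be turned in moderate time into a state within $O(\sqrt{N\eta})$ of $\ket X$.
\end{lem}
\begin{proof}
Fix the multiset of placed tiles that meet irregular cells. It has at most $o_2$ members, so there are at most $(T+1)^{o_2}$ choices. Let $Z$ consist of the irregular cells and the cells of these tiles. Then $|Z|\le2r(o_1+o_2)$. A regular cell has room for exactly one placement, so the other placed tiles form a packing that avoids $Z$.

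The weights push forward to packing weights with $m_c=\binom{N_c}{s}\le4^s$, up to a constant factor. On each fiber the weight is constant, and the permutations of stars within cells act transitively. Each such permutation is a product of moderately many transpositions, and a transposition moves at most two placements. So the fibers mix. Every move between packings can be carried out from every filling above its starting point, with a moderate change of weight. Lemmas \ref{lem:tools}(b) and \ref{lem:pack} give the first claim.

Now let all cells be regular. The state of the fillings that use every cell is a tensor product of the state of the complete packings with a uniform superposition of $s$-subsets in each cell. Discard the subsets and use Lemma \ref{lem:pack}.
\end{proof}

\subsection{The projectors}\label{sec:ham}
Let $d$ be a moderate power of two. Give each cell $1.5sd$ \emph{sites}. Each site is a qudit whose basis consists of a star $*$ and $d-1$ \emph{colors}. From now on, a placement $e$ is a tile with a choice of $s$ sites in each of its cells. It has $|e|\le k:=sr$ sites, and $\lambda_e$ is the weight of its tile.

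Choose colors $h(e)$ independently and uniformly. Let $\Pi_e$ be the rank-one projector, on the sites of $e$, onto
\[
\sqrt{\lambda_e}\,\ket{*\cdots*}-\ket{h(e)\cdots h(e)} .
\]
Put $H_0=\sum_e\Pi_e$. The relative dimensions $p_e=d^{-|e|}$ satisfy
\begin{equation}\label{eq:load}
\mu:=\sum_ep_e\le\mu_0:=Te^{1.5k},\qquad \sum_{e\ni v}p_e\le\mu_0/d\quad\text{for every site }v .
\end{equation}
Let $B=2k\lceil100(\mu_0+sC)\rceil$. The numbers $\mu_0$ and $B$ are moderate and do not depend on $d$.

We now split the computational basis into parts. A placement $e$ is \emph{lit} in a basis configuration $\omega$ if all its sites show $h(e)$. A \emph{root} is a configuration with no lit placement. Scanning placements in a fixed order, greedily choose a maximal family $\Fill(\omega)$ of disjoint lit placements. Replacing their sites by stars gives a root, called the root of $\omega$. Put $w(\omega)=\prod_{e\in\Fill(\omega)}\lambda_e$.

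If the root of $\omega$ has more than $B$ stars, we call $\omega$ \emph{crowded} and make it a part on its own. Let $\tau$ be a root with at most $B$ stars. Call $e$ \emph{risky} if all its sites are stars in $\tau$, and it meets some $f\ne e$ with $h(f)=h(e)$ whose sites all show $*$ or $h(f)$ in $\tau$. Greedily choose a maximal family of disjoint risky placements, let $a(\tau)$ be its size, and \emph{mark} its sites.

A \emph{sector} consists of the configurations $\omega$ with a given root $\tau$ and a given set $\Fill_0$ of members of $\Fill(\omega)$ that contain a marked site. A star of $\tau$ is \emph{free} if it is neither marked nor used by $\Fill_0$.

\begin{lem}\label{lem:sector}
The map $\omega\mapsto\Fill(\omega)\setminus\Fill_0$ is a bijection from a nonempty sector to the set of fillings of its free stars. The configurations with root $\tau$ split into at most $K^{o_1+o_2}K_1^{a(\tau)}$ parts, each inside a sector. Here $o_1,o_2$ refer to the stars of $\tau$, and $K_1=(TB^k+1)^kK^{(k+1)r}$.
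\end{lem}
\begin{proof}
The map is clearly injective. Let $\Fill'$ be a filling of the free stars, and obtain $\omega'$ from $\tau$ by lighting $\Fill_0\cup\Fill'$. Every risky placement contains a marked site, so no $e\in\Fill'$ is risky. Hence no other placement lit in $\omega'$ meets $e$. The placements lit in $\omega'$ are thus the isolated members of $\Fill'$, together with those lit after lighting $\Fill_0$ alone. The greedy choice among the latter does not depend on $\Fill'$, and it equals $\Fill_0$ because the sector is nonempty. So $\Fill(\omega')=\Fill_0\cup\Fill'$, and $\omega'$ lies in the sector.

At most $TB^k$ placements lie on stars of $\tau$, and at most $ka(\tau)$ sites are marked. So there are at most $(TB^k+1)^{ka(\tau)}$ sectors. The stars that are not free lie in at most $(k+1)r\,a(\tau)$ cells, and removing them raises $o_1+o_2$ by at most one per cell. Apply Lemma \ref{lem:fill}.
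\end{proof}

A root is \emph{good} if all cells are regular and no placement is risky. The configurations with a given good root form a single part, which we call good. All other parts are \emph{bad}. Let $\Pgood$ and $\Pbad$ project onto the spans of the states of the good and the bad parts, with weights $w$. Put $\Pall=\Pgood+\Pbad$.

\begin{lem}\label{lem:operator}
We have $1-\Pall\preceq QH_0$ and $H_0\Pgood=0$. The projector $\Pbad$ can be measured coherently with error $2^{-t}$ by a circuit of size $Qt^{O(1)}$.
\end{lem}
\begin{proof}
Write a vector as $\psi=\sqrt w f$. Define $H_1$ by letting $\langle\psi|H_1|\psi\rangle$ be the sum of $\Dir(f)$ over all parts. The sum of $\Var(f)$ over the parts is $\langle\psi|1-\Pall|\psi\rangle$. Hence $1-\Pall\preceq QH_1$, and $\ker H_1$ is the range of $\Pall$.

Suppose that $\omega'$ arises from $\omega$ by adding one placement $e$ within a sector. This pair contributes to $\langle\psi|\Pi_e|\psi\rangle$ the amount
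\[
\frac{|\sqrt{\lambda_e}\,\psi(\omega)-\psi(\omega')|^2}{1+\lambda_e}
=\frac{\lambda_ew(\omega)}{1+\lambda_e}|f(\omega)-f(\omega')|^2
\ge\tfrac12\min\{w(\omega),w(\omega')\}\,|f(\omega)-f(\omega')|^2 .
\]
Adjacent fillings are joined within their sector by at most $10r$ removals and additions. These paths have moderate congestion and moderate weight ratios, so $H_1\preceq QH_0$.

If $\omega$ has a good root, its lit placements are exactly those in $\Fill(\omega)$. So every term of $H_0$ that involves $\omega$ has the form above, with both configurations in the same good part. These terms vanish for constant $f$, which gives $H_0\Pgood=0$.

Finally, $H_1$ has moderate norm and moderately many nonzero entries per row, and these can be listed in moderate time. Its gap is at least $1/Q$. Sparse Hamiltonian simulation \cite{BCK} and phase estimation therefore measure $\Pall$ at the stated cost. Combine this with the classical test of whether the root is good, which commutes with $\Pall$.
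\end{proof}

\subsection{The rank of the global projector}\label{sec:rank}
\begin{lem}\label{lem:rank}
For a large enough moderate $d$, with probability $1-O(\eta)$ over $h$, the relative dimension of $\Pbad$ is at most $e^{-\mu}/10$.
\end{lem}
\begin{proof}
The rank of $\Pbad$ is the number of bad parts. Put $t=B/(2k)$. A crowded configuration has at least $t$ stars or at least $t$ disjoint lit placements. So the fraction of crowded configurations is at most
\begin{equation}\label{eq:crowded}
\frac{(1.5sC)^t+\mu^t}{t!}\le2e^{-t}\le e^{-\mu}/50 .
\end{equation}

Next we count roots, using Lemma \ref{lem:cited} for the events ``$e$ is lit''. Overlapping placements can both be lit only if their colors agree. For fixed $e$ we have $\sum_fd^{-|f\setminus e|}\le2^k\mu_0$. Hence $\E_h\Delta\le2^k\mu_0^2/(d-1)\le\eta$, while $\delta\le k\mu_0/d$ by \eqref{eq:load}. With probability $1-O(\eta)$, the fraction of configurations that are roots is therefore at most $2e^{-\mu}$.

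Now let $\tau$ be a uniformly random root, and set $a(\tau)=0$ if it is crowded. By \eqref{eq:load}, condition \eqref{eq:glc} holds with $x_e=2p_e$. So for every $h$, Lemma \ref{lem:cited}(a) gives
\begin{equation}\label{eq:hss}
\Pr(\tau\in A)\le1.01^\ell\,\Pr(A)\quad\text{for each event $A$ on $\ell$ sites},
\end{equation}
where the right side refers to a uniform configuration. We bound three moments.

\emph{Too few stars.} Changing a site of a root to a star gives a root. So, given all other sites, a site is a star with probability at least $1/d$. The stars thus dominate an independent selection with probability $1/d$. By the Chernoff bound,
\[
\E K^{3o_1}\le(1+K^3e^{-s/12})^C=1+O(\eta).
\]

\emph{Too many stars.} If $N_c\ge2s$, then $K^{3N_c/s}\le K^6\,1.3^{N_c-2s}$. For a set $Y$ of cells, expanding over sets of stars and using \eqref{eq:hss} gives
$\E\prod_{c\in Y}1.3^{N_c}\le(1+0.303/d)^{1.5sd|Y|}\le e^{0.4545s|Y|}$.
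Since $2\ln1.3>0.5245$, summing over the possible sets $Y=\{c:N_c\ge2s\}$ gives
\[
\E K^{3o_2}\le(1+K^6e^{-0.07s})^C=1+O(\eta).
\]

\emph{Risky placements.} If $a(\tau)\ge\ell\ge1$, then $\ell\le B$, and there are disjoint risky placements $e_1,\dots,e_\ell$ with witnesses $f_1,\dots,f_\ell$. The equations $h(e_i)=h(f_i)$ define a graph with at least $\ell$ non-isolated vertices. So they hold with probability at most $(d-1)^{-\ell/2}$. Each site involved is restricted to at most two symbols, which by \eqref{eq:hss} costs a factor $2.02/d$ per distinct site.

Sum over the $2\ell$ tiles, and then over their at most $2k\ell$ sites one at a time. A new site contributes $1.5sdC\cdot2.02/d\le4sC$. A repeated site has at most $2kB$ choices. Hence
\[
\E_h\Pr(a(\tau)\ge\ell)\le\left(\frac{T^2(4sC+2kB)^{2k}}{\sqrt{d-1}}\right)^{\ell}.
\]
Neither the numerator nor $K_1$ depends on $d$. So $\E_h\E K_1^{3a(\tau)}=1+O(\eta)$ for a large enough moderate $d$.

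Let $A(\tau)=K^{o_1+o_2}K_1^{a(\tau)}\ge1$. H\"older's inequality gives $\E_h\E(A-1)=O(\eta)$. So $\E(A-1)\le1/100$ with probability $1-O(\eta)$ over $h$. A root that is neither good nor crowded has $A\ge2$, and by Lemma \ref{lem:sector} it contributes at most $A\le2(A-1)$ bad parts. Together with \eqref{eq:crowded}, the relative dimension of $\Pbad$ is at most $e^{-\mu}/50+2e^{-\mu}\cdot2/100<e^{-\mu}/10$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reduction}}\label{sec:proof}
Put $R=\lceil\log_2\mu_0\rceil+10$ and $\beta=1/(R\mu_0)$, and require $d\ge16k\mu_0/\beta$. Assume that $h$ satisfies Lemma \ref{lem:rank}. Let $x_e=(1+\beta)p_e$. By \eqref{eq:load}, the $x_f$ of all placements meeting a given one, itself included, sum to at most $\beta/8$. Consequently
\begin{equation}\label{eq:product}
\prod_e(1-x_e)\ge e^{-(1+\beta)^2\mu}\ge e^{-\mu-3/R}.
\end{equation}

\emph{The instance for (a).} Take $R$ disjoint copies of $H_0$, and add the projector $\Pi_0=\Pbad^{\otimes R}$ with $x_0=\beta/4$. Condition \eqref{eq:glc} holds for each $\Pi_e$, since $(1+\beta)(1-\beta/4)(1-\beta/8)\ge1$. It holds for $\Pi_0$ by \eqref{eq:product}, since
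\[
p_0\le10^{-R}e^{-R\mu}\le\frac\beta4\,e^{-R\mu-3}.
\]

\emph{The instance for (b).} Take $H=H_0+\Pbad$, and multiply all relative dimensions by $1+\beta/2$. The $\Pi_e$ alone still satisfy \eqref{eq:glc} with the same $x_e$. By \eqref{eq:product}, the independence polynomial of every set of them is at least $e^{-\mu}/2$. The projector $\Pbad$ is adjacent to all others, so adding it subtracts at most $(1+\beta/2)e^{-\mu}/10$. Thus $(1+\beta/2)p$ is in Shearer's bound. By Lemma \ref{lem:operator}, $H\Pgood=0$ and $H\succeq(1-\Pgood)/Q$. So the promise in (b) holds with $1/\gamma$ moderate.

Both instances are computable in moderate time. The tile of $e$ has at least $d^{|e|}$ placements, so $\Pi_e$ acts on at most $\log_2m$ qubits.

\emph{Recovering $\ket V$.} Run the assumed algorithm with $\epsilon=\eta/Q$ for a large enough $Q$. By Lemma \ref{lem:operator}, its output has weight $1-O(\eta)$ on the range of $\Pall^{\otimes R}$ in case (a), and of $\Pall$ in case (b). Its weight on the range of the global projector is at most $\epsilon$. Measure the label of the part in each copy. Up to an error $O(\sqrt\eta)$, some copy is left in the state of a known good part.

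By Lemmas \ref{lem:sector} and \ref{lem:fill}, this yields a state within $O(\sqrt{N\eta})$ of $\ket X$. This bound also covers the probability of a bad choice of $h$. Apply the circuit of Lemma \ref{lem:poly}(c). It succeeds with probability at least $1/(2n)$, and then its output is within $O(n\sqrt{N\eta})=o(1)$ of $\ket V$. Repeating everything $100n$ times gives fidelity at least $0.9$ in moderate time. \qed

\begin{proof}[Proof of Corollary \ref{cor:copies}]
Take an instance for Theorem \ref{thm:main}(a), and let $m_0$ bound both its size and $1/\epsilon$. The union of $m_0^{\lceil2/\alpha\rceil}$ disjoint copies satisfies \eqref{eq:glc}, and its number $m$ of projectors has $m^\alpha\ge m_0^2$. In a state of energy at most $m^{1-\alpha}$, a random copy has energy at most $m_0m^{-\alpha}\le\epsilon$.
\end{proof}

\section{Qsampling: Expanders Are Hard}\label{sec:crypto}
In this section we prove Theorem \ref{thm:crypto}. The letters of Section \ref{sec:reduction} are free again. An \emph{indistinguishability obfuscator} is a randomized polynomial-time map $\mathcal O$ on classical circuits that preserves the computed function. It makes any two circuits of equal size that compute the same function indistinguishable.

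\begin{assumption}\label{ass}
There is $\delta>0$ such that the following hold for all large security parameters $\nu$, against quantum circuits of size $2^{\nu^\delta}$ and with advantage at most $2^{-\nu^\delta}$.
\begin{enumerate}[(i)]
\item There is an indistinguishability obfuscator.
\item LWE \cite{Re} is hard for some modulus $q$ and some errors bounded by an integer $B$, where $2^{\nu^\delta}B\le q\le2^\nu$. That is, for uniform $s,a_j\in\mathbb Z_q^\nu$ and errors $e_j$, polynomially many pairs $(a_j,\langle a_j,s\rangle+e_j)$ are indistinguishable from uniform.
\item There is a family of injective one-way functions.
\end{enumerate}
\end{assumption}

Item (iii) is listed for convenience, as such families can be built from LWE \cite{PW}. One-way functions give pseudorandom generators and puncturable pseudorandom functions with subexponential security. A key \emph{punctured} at $y$ evaluates the function at all other points, while the value at $y$ still looks uniform.

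Our expander is a random Cayley graph whose vertices carry authentication tags. When the generators are LWE samples, the walk has a hidden coordinate that moves slowly, and the tags of half of the vertices cannot be found. The hybrids use punctured programs \cite{SW}, a hidden random wall in the spirit of \cite{BPR}, and the input-by-input argument of \cite{CLTV}.

\subsection{The graph}
Let $G=\mathbb Z_q^{\nu+1}$, and take $g_1,\dots,g_\ell\in G$ with $\ell$ a large constant multiple of $\log|G|$. Let $F$ be a puncturable pseudorandom function on $G$, whose values have the input length of the one-way function. Put
\[
V=\{(y,F(y)):y\in G\}.
\]
On input $(y,\theta)$, the circuit $C_F$ returns $\bot$ unless $\theta=F(y)$. Otherwise it lists all pairs $(y\pm g_j,F(y\pm g_j))$. The instance consists of $\mathcal O(C_F)$ and the vertex $(0,F(0))$. Before obfuscation, circuits are padded to the size of their counterparts in the hybrids below. The size $n$ is polynomial in $\nu$.

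Suppose that the $g_j$ are LWE samples with secret $s$. For $y=(a,b)$, let $\|y\|$ be the distance from $b-\langle a,s\rangle$ to $0$ in $\mathbb Z_q$. Call $y$ \emph{far} if $\|y\|\ge q/4$.

\begin{lem}\label{lem:far}
If the $g_j$ are LWE samples, a quantum algorithm running in moderate time on this instance outputs a pair $(y,F(y))$ with $y$ far with probability $o(1)$.
\end{lem}
\begin{proof}
Put $\lev(y)=\lfloor\|y\|/B\rfloor$. Neighbors have levels that differ by at most one. Let $r=\lfloor\log_2(q/(8B))\rfloor\ge\nu^\delta-4$. Far points have level greater than $2^r$. We modify the experiment three times, each time changing the success probability by $o(1)$.

\emph{A wall.} Let $P$ be a length-doubling pseudorandom generator with seeds in $\{1,\dots,2^r\}$. Let the circuit also return $\bot$ whenever $\lev(y)$ is a seed and $P(\lev(y))=v$, where $v$ is a uniform string of $2r$ bits. With probability at least $1-2^{-r}$ the function is unchanged, so the obfuscations are indistinguishable. Then replace $v$ by $P(u)$ for a uniform seed $u$. The circuit now rejects all inputs of level $u$.

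\emph{New tags beyond the wall.} Choose a uniform string $t$. Put $F'(y)=F(y)\oplus t$ if $\lev(y)>u$, and $F'(y)=F(y)$ otherwise. We replace $F$ by $F'$ everywhere, including in the success condition.

To justify this, first evaluate $F$ everywhere through one obfuscation of $F$. The outer circuit computes the same function as before. It is then enough to show that obfuscations of $F$ and $F'$ are indistinguishable given $s,u,t$. Switch from $F$ to $F'$ one input at a time, in lexicographic order. At input $y$, puncture the key, hardwire the value at $y$, and replace $F(y)$ by a uniform string. Adding $t$ to this string does not change its law. Then undo these steps. There are $O(|G|)$ hybrids. We give $F$ and the inner obfuscation a security parameter that is a large power of $\nu$, so that the total advantage is $o(1)$.

\emph{Hiding $t$.} Let $f$ be an injective one-way function. We rewrite the circuit so that it contains $s$, $u$, the key of $F$ and $f(t)$, but not $t$. An input of level below $u$ has only neighbors of level at most $u$, so $t$ is not needed there. Inputs of level $u$ are rejected. On an input $(y,\theta)$ of level above $u$, the circuit tests whether $f(\theta\oplus F(y))=f(t)$. If so, it has recovered $t=\theta\oplus F(y)$ and continues as before. Since $f$ is injective, the function is unchanged.

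In the last experiment, the instance can be generated from $f(t)$ without $t$, because the given vertex has level $0$. A successful output $(y,\theta)$ reveals $t=\theta\oplus F(y)$. So success has probability $o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crypto}}
Suppose that there is a qsampler running in moderate time. We cut it off at its time bound on inputs that violate the promise. Given $g_1,\dots,g_\ell$, choose $F$, build the instance, run the qsampler, and measure the projector onto $\ket V$. This measurement is efficient for us, since we know the key of $F$ and can uncompute the tag.

If the $g_j$ are uniform, the Alon--Roichman theorem \cite{AR} says that the random walk on the Cayley graph has a constant spectral gap with probability $1-o(1)$. The instance is then a succinct expander, so the test accepts with probability at least $0.9-o(1)$.

By the LWE assumption, it also accepts with probability at least $0.89$ when the $g_j$ are LWE samples. On average, the output is then within trace distance $\sqrt{0.11}$ of $\ket V$. A fraction $1/2-o(1)$ of $G$ is far. So measuring the output in the computational basis gives a pair $(y,F(y))$ with $y$ far with probability at least $1/2-\sqrt{0.11}-o(1)>0.1$. This contradicts Lemma \ref{lem:far}. \qed

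\end{document}
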